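\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\allsectionsfont{\centering}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\rel}{\mathbf{r}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}

\begin{document}

\title{Automorphism groups of primitive binary homogeneous structures without the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove that a countably infinite primitive structure which is homogeneous in a finite binary language, has trivial algebraic closure and does not have the strict order property is either a pure set or has a simple automorphism group. No independence relation is assumed. This proves a conjecture of Evans, Hubi\v{c}ka, Kone\v{c}n\'y, Li and Ziegler \cite{EHKLZ} on edge-labelled graphs, and it also applies to asymmetric structures.

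\section{Introduction}

A countable relational structure $\M$ is \emph{homogeneous} if each isomorphism between two of its finite substructures is the restriction of an automorphism. It is \emph{primitive} if $\Aut(\M)$ acts primitively on its points. It has \emph{trivial algebraic closure} if the pointwise stabiliser of any finite set has only infinite orbits outside that set. For a homogeneous structure, this says that the finite substructures have strong amalgamation.

Truss \cite{Truss} showed that the automorphism group of the random graph is simple. Macpherson and Tent \cite{MT}, building on work of Lascar \cite{Lascar}, proved the same for all transitive free homogeneous structures other than a pure set. Tent and Ziegler \cite{TZ} replaced free amalgamation by a \emph{stationary independence relation}, and Li \cite{Li19} showed that its symmetry axiom can be dropped. This led to simplicity for most of the examples in the appendix of Cherlin's memoir \cite{Cherlin} (see \cite{Li18,Li19}). Further families are treated in \cite{CKT,BSWY}.

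These general methods start from a canonical way of amalgamating finite sets, in the structure or in an expansion of it. Special features of the amalgam are then used to produce an automorphism that moves types as far as possible. The closest earlier result to ours puts such features into axioms, whose definitions we shall not need.

\begin{thm}\label{known}(\cite{EHKLZ})
A transitive countable relational structure with a bounded $1$-supported metric-like stationary independence relation has a simple automorphism group.
\end{thm}

At the end of \cite{EHKLZ}, it is conjectured that every primitive homogeneous complete edge-labelled graph with trivial algebraic closure and with finitely many labels, at least two, has a simple automorphism group. We prove this without classifying the graphs or constructing an independence relation. In place of symmetry of the labels we only need the following.

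\begin{dfn}\label{orderfree}
We say that $\M$ is \emph{order-free} if, whenever $a\neq b$ lie in the same orbit of the pointwise stabiliser of a finite set, the orbit of $(a,b)$ under that stabiliser, regarded as a directed graph, contains a directed cycle.
\end{dfn}

If there is no such cycle, the transitive closure of the directed graph is an invariant partial order with infinite chains. So every $\omega$-categorical structure without the strict order property is order-free. Our main theorem is the following.

\begin{thm}\label{main}
Let $\M$ be countably infinite and homogeneous in a finite binary relational language. Suppose $\M$ is primitive, order-free and has trivial algebraic closure, and that $\Aut(\M)\neq\Sym(\M)$. Let $\ell$ be the number of orbits of $\Aut(\M)$ on ordered pairs of distinct points. Then for any non-trivial $g\in\Aut(\M)$, every element of $\Aut(\M)$ is a product of $12\ell^3+6$ conjugates of $g$. In particular, $\Aut(\M)$ is simple.
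\end{thm}

In Section 2 we show that a point can be moved to any other point of its type in a bounded number of steps, while each step keeps its type over a prescribed finite set (Corollary \ref{walk}). The bound does not depend on the sizes of these sets. For this we adapt two ideas from the theory of homomorphisms of finite structures: dismantling a square to its diagonal, due to Larose, Loten and Tardif \cite{LLT}, and the frozen colourings of Brightwell and Winkler \cite{BW}; see also \cite{BBDL}. In Section 3 we deduce Theorem \ref{main}. Its last step is the Baire category argument of \cite{Lascar,MT,TZ}. Section 4 contains the applications, including the conjecture.

We end with notation. Let $G=\Aut(\M)$, let $G_{(X)}$ be the pointwise stabiliser of $X$, and put $g^h=hgh^{-1}$. We write $XY$ for $X\cup Y$ and treat tuples as sets when convenient. For finite $X$, we identify $\tp(\bar a/X)$ with the $G_{(X)}$-orbit of $\bar a$, and write $\bar a\equiv_X\bar b$ if $\bar b$ lies in it. As $\M$ is $\omega$-categorical, `$X$-definable' means `$G_{(X)}$-invariant'. The \emph{colour} $\rel(a,b)$ of two distinct points is the type of $(a,b)$, and $L$ is the set of the $\ell$ colours. `Almost all' means all but finitely many.

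Two facts will be used constantly. First, the type of a tuple of distinct points is determined by its colours. In particular, $\bar a\equiv_X\bar b$ and $\bar a\equiv_Y\bar b$ imply $\bar a\equiv_{XY}\bar b$. Second, since algebraic closure is trivial, any finite $X$-definable set of points is contained in $X$, and for finite $X,Y,Z$ there is $h\in G_{(X)}$ with $h(Y)\cap Z\subseteq X$. We call this \emph{moving $Y$ off $Z$ over $X$}.

\section{Twins and Folds}

In this section and the next, $\M$ satisfies the hypotheses of Theorem \ref{main}.

\begin{dfn}
A colour $\rho$ is a \emph{twin colour} if for every finite $X$ and every $x\notin X$ there is $x'\equiv_X x$ with $\rel(x,x')=\rho$.
\end{dfn}

For fixed $x$, the sets $\{\rel(x,x'):x'\neq x,\ x'\equiv_X x\}$ with $x\notin X$ are finite and non-empty, and they decrease as $X$ grows. As $G$ is transitive, it follows that twin colours exist. The reverse of a twin colour is a twin colour, as we see by applying an element of $G_{(X)}$ that takes $x'$ to $x$.

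Fix a twin colour $\rho$. We call $x'$ a \emph{twin of $x$ over $X$} if $x'\equiv_X x$ and one of $\rel(x,x')$, $\rel(x',x)$ is $\rho$. A \emph{$\rho$-sequence} is a sequence with $\rel(x_i,x_j)=\rho$ for $i<j$. Every non-algebraic $1$-type over a finite set $X$ contains arbitrarily long $\rho$-sequences: take for $x_{i+1}$ a twin of $x_i$ over $Xx_1\ldots x_{i-1}$. A \emph{$\rho$-path} is a sequence of distinct points in which consecutive points have colour $\rho$ in one of the two directions. By primitivity any two points are joined by a $\rho$-path. Its interior can be moved off any finite set over its ends.

The first lemma uses the rank on $\M^{eq}$ described in \cite[Section 2.4]{Simon}. By \cite[Lemma 7.1]{Simon}, this rank is finite when $\M$ is homogeneous in a finite binary language. So we have $G$-invariant numbers $\rk(a/B)\in\mathbb N$, for finite tuples $a$ and finite sets $B$ in $\M^{eq}$, such that:
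\begin{enumerate}[(i)]
\item $\rk(a/B)=0$ if and only if $a\in\acl^{eq}(B)$;
\item $\rk(ab/B)=\rk(a/bB)+\rk(b/B)$;
\item if $B\subseteq C$, then $\rk(a/C)\leq\rk(a/B)$, and some $a'\equiv_B a$ has $\rk(a'/C)=\rk(a/B)$.
\end{enumerate}
By the definition of the rank, a definable set of finite rank $n\geq2$ has a definable subset of rank $n-1$. Hence some point has rank $1$ over a finite subset of $\M$.

\begin{lem}\label{imag}
For finite $A,B\subseteq\M$, we have $\acl^{eq}(A)\cap\acl^{eq}(B)=\acl^{eq}(A\cap B)$.
\end{lem}

\begin{proof}
Let $n$ be the rank of a point over $\emptyset$. We first show that $n=1$. Take $x$ and $Y$ with $\rk(x/Y)=1$, and put $m=\rk(Y/x)$. Choose conjugates $Y_0,\ldots,Y_n$ of $Y$ over $x$ with $\rk(Y_0\ldots Y_n/x)=(n+1)m$. Let $x'$ be a twin of $x$ over $Y_0\ldots Y_n$, in either direction. If $\rk(x'/x)\geq2$, then
\[\rk(Y_i/xx')=m+\rk(x'/xY_i)-\rk(x'/x)\leq m-1\]
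for each $i$. This gives $(n+1)m\leq n+(n+1)(m-1)$, which is false. So consecutive points of a $\rho$-path have rank at most $1$ over each other.

Let $x_0,\ldots,x_k$ be a $\rho$-path with $k\geq2$, and suppose $\rk(x_{k-1}/x_0)\leq1$. Then $\rk(x_{k-1}x_k/x_0)\leq2$, while $\rk(x_{k-1}/x_0x_k)\geq1$ since algebraic closure is trivial. Hence $\rk(x_k/x_0)\leq1$. By induction every point has rank at most $1$ over $x_0$, so $n=1$.

It follows that $\rk(A/B)=|A\setminus B|=\rk(A/C)$, where $C=A\cap B$. If $e$ is algebraic over $A$ and over $B$, then
\[\rk(e/C)=\rk(A/C)-\rk(A/Ce)\leq\rk(A/C)-\rk(A/B)=0.\qedhere\]
\end{proof}

The next lemma is the only place where we use that $\M$ is order-free.

\begin{lem}\label{noinclusion}
Let $W$ be finite, and let $u\equiv_W u'$ with $\rel(u,u')=\rho$. Let $y,y'$ be distinct points with $y\equiv_{uu'}y'$, and let $\Lambda\subseteq L$ contain $\rel(y,u)$ but not $\rel(y,u')$. Then infinitely many $x\equiv_W u$ satisfy $\rel(y,x)\in\Lambda$ and $\rel(y',x)\notin\Lambda$.
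\end{lem}

\begin{proof}
Suppose not. Choose a cycle $y_0,y_1,\ldots,y_n=y_0$ and $h_i\in G_{(uu')}$ with $h_i(y,y')=(y_i,y_{i+1})$. Let $V$ be the union of the sets $h_i(W)$. Then $u\equiv_V u'$. For a point $a$, put
\[U(a)=\{x\equiv_V u:\ x\neq a,\ \rel(a,x)\in\Lambda\}.\]
Write $a\sim b$ if $U(a)$ and $U(b)$ have finite symmetric difference. In that case they agree outside $\{a,b\}$, since the symmetric difference is $Vab$-definable and disjoint from $V$.

By assumption each set $U(y_i)\setminus U(y_{i+1})$ is finite. Going round the cycle gives $y_0\sim y_1$. The class of $y_0$ is therefore definable over $Vy_0$ and over $Vy_1$. By Lemma \ref{imag}, it has a finite number $k$ of conjugates over $V$.

Take a $\rho$-sequence $u_1,\ldots,u_s$ in $\tp(u/V)$ with $s>2^k$. For $i<j$ we have $(u_i,u_j)\equiv_V(u,u')$. So there is $a_{ij}\equiv_V y_0$, different from $u_i$ and $u_j$, with $u_i\in U(a_{ij})$ and $u_j\notin U(a_{ij})$. Move $a_{ij}$ off the sequence over $Vu_iu_j$. The sets $U(a_{ij})$ then cut out at most $k$ subsets of $\{u_1,\ldots,u_s\}$, and these subsets separate all its points. This is impossible.
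\end{proof}

\begin{dfn}
Let $p$ be the type over $\emptyset$ of a tuple $\bar a=(a_1,\ldots,a_n)$ of distinct points. For $y\notin\bar a$, put
\[c_{\bar a}(y)=(\rel(y,a_1),\ldots,\rel(y,a_n)),\]
and let $\Sigma_p$ be the set of values of $c_{\bar a}$. A \emph{$p$-colouring} of a finite set $Y$ is the restriction to $Y$ of $c_{\bar b}$, for some realisation $\bar b$ of $p$ disjoint from $Y$. Two $p$-colourings of $Y$ are \emph{adjacent} if every map that agrees at each point with one of them is a $p$-colouring.

Let $T\subseteq\Sigma_p$ and let $t,t'\in T$ be distinct. We say that $t$ \emph{folds to $t'$ in $T$} if, in any $p$-colouring with values in $T$, replacing one occurrence of $t$ by $t'$ gives a $p$-colouring. A \emph{folding sequence} is a sequence $\Sigma_p=T_0\supset\cdots\supset T_m=T$ in which $T_i=T_{i-1}\setminus\{t_i\}$ and $t_i$ folds in $T_{i-1}$ to a specified element $t_i'$.
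\end{dfn}

Given a folding sequence, let $f_i:\Sigma_p\to T_i$ be the composite of the first $i$ replacements. We call $f=f_m$ its \emph{retraction}; it is the identity on $T$. If $c$ is a $p$-colouring, then so are $c=f_0c,\ f_1c,\ldots,f_mc$, and consecutive ones are adjacent, because occurrences of $t_i$ can be replaced one at a time. It also follows that $f$ takes adjacent colourings to adjacent colourings.

\begin{lem}\label{frozen}
Let $\bar a$ realise $p$, let $T\subseteq\Sigma_p$, and suppose $t=c_{\bar a}(y)\in T$. There is a finite set $F(y)$, disjoint from $\bar ay$, on which $c_{\bar a}$ has values in $T$, with the following property. If a $p$-colouring $d$ of $F(y)\cup\{y\}$ agrees with $c_{\bar a}$ on $F(y)$ and $d(y)\in T\setminus\{t\}$, then $t$ folds to $d(y)$ in $T$. Moreover, $F(y)$ can be chosen disjoint from any given finite set.
\end{lem}

\begin{proof}
Suppose $t$ does not fold to $t'\in T\setminus\{t\}$. This is witnessed by a colouring $c_{\bar b}|_Y$ with values in $T$ and a point $y'\in Y$ with value $t$. Applying an automorphism, we may assume $(\bar b,y')=(\bar a,y)$. Let $F(y)$ be the union of the sets $Y\setminus\{y\}$ over all such $t'$. It can be moved off any finite set over $\bar ay$.
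\end{proof}

The following proposition is the main step.

\begin{prop}\label{dismantle}
Let $p$ be the type of a pair of colour $\rho$, and let $\Delta$ be the set of elements of $\Sigma_p$ of the form $(\alpha,\alpha)$. There is a folding sequence ending in $\Delta$ in which $t_i$ and $t_i'$ always have the same first coordinate.
\end{prop}

\begin{proof}
Take a maximal folding sequence in which each $t_i$ lies outside $\Delta$ and has the same first coordinate as $t_i'$. Let it end in $T\supseteq\Delta$, with retraction $f$, and suppose $T\neq\Delta$. We shall contradict Lemma \ref{noinclusion}. Fix $z,z'$ with $\rel(z,z')=\rho$, write $c=c_{(z,z')}$, and put
\[Q=\{v:\rel(z,v)=\rel(v,z')=\rho\}.\]

Step 1. Let $v\in Q$ and let $Y$ be finite and disjoint from $zz'v$. We claim that
\begin{equation}\label{stay}
\text{there is }\tilde v\in Q\setminus Y\text{ such that }c_{(z,\tilde v)}=fc_{(z,v)}\text{ on }Y.
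\end{equation}
Indeed, on $Yz'$ the map $fc_{(z,v)}$ is the colouring given by some pair $(\tilde z,\tilde v)$. Since $f$ preserves first coordinates, $\tilde z\equiv_{Yz'}z$, so we may assume $\tilde z=z$. The value $c_{(z,v)}(z')$ lies in $\Delta$ and is fixed by $f$. Hence $\tilde v\in Q$.

Step 2. For each $y$ with $c(y)\in T$, choose $F(y)$ as in Lemma \ref{frozen}. Put $s=\ell^22^\ell+1$ and choose $y_0$ with $c(y_0)\in T\setminus\Delta$. Define
\[Y_0=\{y_0\},\qquad Y_{n+1}=Y_n\cup\bigcup_{y\in Y_n}F(y),\qquad Y=Y_s,\qquad D=\{y\in Y:c(y)\in\Delta\}.\]
Let $\mathcal V$ be the set of those colourings $c_{(z,v)}|_Y$, with $v\in Q\setminus Y$, that have values in $T$ and agree with $c$ on $D$.

For $n\leq s$ we construct $y_n\in Y_n\setminus D$ and $\Gamma_n\subseteq T\setminus\{c(y_n)\}$ such that some $d\in\mathcal V$ has $d(y_n)\in\Gamma_n$. Put $\Gamma_0=T\setminus\{c(y_0)\}$. A twin $v$ of $z$ over $Yz'$ with $\rel(z,v)=\rho$ lies in $Q$ and gives a colouring with values in $\Delta$, which is as required.

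Given $y_n$ and $\Gamma_n$ with $n<s$, choose $W_n\subseteq F(y_n)$ maximal such that
\[\mathcal V_n=\{d\in\mathcal V:\ d=c\text{ on }W_n,\ d(y_n)\in\Gamma_n\}\]
is non-empty. Then $W_n\neq F(y_n)$. Otherwise, by Lemma \ref{frozen}, $c(y_n)$ would fold in $T$ to an element with the same first coordinate, and the folding sequence would not be maximal. Pick $y_{n+1}\in F(y_n)\setminus W_n$ and put
\[\Gamma_{n+1}=\{d(y_{n+1}):d\in\mathcal V_n\}.\]
By the maximality of $W_n$, we have $c(y_{n+1})\notin\Gamma_{n+1}$. In particular $y_{n+1}\notin D$, and the construction continues.

Let $\Lambda_n$ be the set of colours $\beta$ such that $(\rel(y_n,z),\beta)$ lies in $f^{-1}(\Gamma_n)$. Then $\rel(y_n,z')\notin\Lambda_n$. For every $x\in Q\setminus\{y_n,y_{n+1}\}$ with $x\equiv_{DW_n}z'$ we have
\begin{equation}\label{implication}
\rel(y_n,x)\in\Lambda_n\ \Longrightarrow\ \rel(y_{n+1},x)\in\Lambda_{n+1}.
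\end{equation}
To see this, move $x$ off $Y$ over $zz'DW_ny_ny_{n+1}$. If the left side holds, then $fc_{(z,x)}|_Y\in\mathcal V_n$ by (\ref{stay}), which gives the right side.

Step 3. We arrange for a single point to satisfy the premises of all these implications. Choose $d_{s-1}\in\mathcal V_{s-1}$. Going downwards and using the definition of $\Gamma_{n+1}$, choose $d_n\in\mathcal V_n$ with $d_n(y_{n+1})=d_{n+1}(y_{n+1})$. Let $v_n\in Q\setminus Y$ give $d_n$. Then $\rel(y_n,v_n)\in\Lambda_n$ and
\[(v_n,y_{n+1})\equiv_{zz'}(v_{n+1},y_{n+1}).\]
Put $u=v_0$ and $x_0=y_0$. We can thus choose successively $\sigma_n\in G_{(zz')}$ and points $x_{n+1}$, for $n<s$, such that
\[\sigma_n(v_n,y_n,y_{n+1})=(u,x_n,x_{n+1}).\]
Moving $x_{n+1}$ over $zz'ux_n$ at each stage, we make the points $x_n$ distinct.

Let $W'$ be the union of the sets $\sigma_n(DW_n)$, and put $W=W'zz'$. We have $u\equiv_{W'}z'$. Let $u'$ be a twin of $z'$ over $W'zux_0\ldots x_s$ with $\rel(u',z')=\rho$. Then $u'\in Q$, $u\equiv_W u'$ and $\rel(u,u')=\rho$. For $n<s$, the set $\Lambda_n$ contains $\rel(x_n,u)$ but not $\rel(x_n,u')$.

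By the choice of $s$, there are $i<j<s$ with $x_i\equiv_{uu'}x_j$ and $\Lambda_i=\Lambda_j$. Transport (\ref{implication}) by $\sigma_n$ for $i\leq n<j$. We find that for almost all $x\equiv_W u$, if $\rel(x_i,x)\in\Lambda_i$ then $\rel(x_j,x)\in\Lambda_i$. This contradicts Lemma \ref{noinclusion}.
\end{proof}

A \emph{twin move over $X$} replaces one coordinate of a tuple of distinct points by a twin of it over $X$ and the other coordinates.

\begin{coro}\label{moves}
Let $X\subseteq Y$ be finite. Suppose $\bar b$ is obtained from $\bar a$ by at most $k$ twin moves over $X$, all the tuples involved being disjoint from $Y$.
\begin{enumerate}[(i)]
\item There is a sequence of $k\ell^2$ steps between adjacent colourings from $c_{\bar a}|_Y$ to $c_{\bar b}|_Y$, in which all the colourings agree on $X$.
\item Let $n\geq2k\ell^2$, and let $Z_1,\ldots,Z_n\subseteq Y$ satisfy $Z_j\cap Z_{j+1}\subseteq X$. Then there are tuples $\bar a=\bar a_0,\ldots,\bar a_n=\bar b$, disjoint from $Y$, with $\bar a_{j-1}\equiv_{XZ_j}\bar a_j$ for all $j$.
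\end{enumerate}
\end{coro}

\begin{proof}
(i) Consider one move, in which the old and new coordinates are $z,z'$ in some order, with $\rel(z,z')=\rho$. Take the folding sequence of Proposition \ref{dismantle}, which has length at most $\ell^2$. The second coordinates of the colourings $f_ic_{(z,z')}$ lead from $c_{z'}$ to $c_z$ by adjacent steps, on any finite set avoiding $z,z'$. They never change at a point $y$ with $\rel(y,z)=\rel(y,z')$. Apply this to $Y$ together with the unchanged coordinates of the tuple. Then concatenate the sequences for the individual moves, repeating colourings if necessary.

(ii) Let $c_0,c_1,\ldots,c_{k\ell^2}$ be the colourings from (i). Let $\bar a_{2i}$ give $c_i$, starting with $\bar a$ and ending with $\bar b$. Let $\bar a_{2i-1}$ give the colouring that equals $c_{i-1}$ on $Z_{2i-1}$ and $c_i$ elsewhere. For $j>2k\ell^2$ put $\bar a_j=\bar b$.
\end{proof}

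It remains to show that any two points of the same type over $X$ are joined by twin moves over $X$. Write $\bar a\approx\bar b$ if $\bar b$ is obtained from $\bar a$ by twin moves over $\emptyset$. For a fixed type $p$ of tuples, the number of moves needed is bounded, by $\omega$-categoricity. Each $\approx$-class contains two disjoint tuples, so by Lemma \ref{imag} there are only finitely many classes in $p$. The kernel $N_p$ of the action of $G$ on these classes is a normal subgroup of finite index. By primitivity it is transitive on $\M$.

\begin{lem}\label{constant}
For every type $p$ of a tuple of distinct points, every finite set has a constant $p$-colouring.
\end{lem}

\begin{proof}
Take a maximal folding sequence for $p$, ending in $T$, with retraction $f$. It suffices to show that $|T|=1$. Suppose $t,t'\in T$ are distinct. Choose $\bar a$ realising $p$ and $y_0$ with $c_{\bar a}(y_0)=t$. As $N_p$ is transitive, there is $\bar b\approx\bar a$ with $c_{\bar b}(y_0)=t'$. Join $\bar a$ to $\bar b$ by twin moves, say $k$ of them, and move the intermediate tuples off $y_0$ over $\bar a\bar b$. Put $n=k\ell^2$.

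Define $Y_0=\{y_0\}$ and $Y_{i+1}=Y_i\cup\bigcup_{y\in Y_i}F(y)$, where the sets $F(y)$ come from Lemma \ref{frozen} and avoid all these tuples. Apply Corollary \ref{moves}(i) on $Y_n$ and compose with $f$. We get $T$-valued colourings $d_0,\ldots,d_n$ of $Y_n$, consecutive ones adjacent, with $d_0=c_{\bar a}|_{Y_n}$ and $d_n(y_0)=t'$.

We show by induction that $d_i=d_0$ on $Y_{n-i}$. Let $y\in Y_{n-i-1}$. The map that equals $d_i$ on $F(y)$ and $d_{i+1}$ at $y$ is a $p$-colouring, and it agrees with $d_0$ on $F(y)$. Since nothing folds in $T$, Lemma \ref{frozen} gives $d_{i+1}(y)=d_0(y)$. For $i=n$ we obtain $t'=t$, a contradiction.
\end{proof}

\begin{prop}\label{primitive}
For every finite $X$, the group $G_{(X)}$ acts primitively on each of its orbits outside $X$.
\end{prop}

\begin{proof}
We begin with an observation. Let $\bar a$ be a tuple. For finite $B$ disjoint from $\bar a$, the finite set $\{\tp(\bar a,\bar a'):\bar a'\equiv_B\bar a\}$ decreases as $B$ grows. Say that $B$ \emph{pins} $\bar a$ if this set is as small as possible. Such a $B$ exists, and it can be moved off any finite set over $\bar a$. Suppose $X$ is disjoint from $\bar a$ and $e$ is an infinite class of an $X$-definable equivalence relation on points. We claim that
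\begin{equation}\label{pin}
\text{if $G_{(X\bar a)}$ fixes $e$ and $B$ pins $\bar a$, then $G_{(XB)}$ fixes $e$.}
\end{equation}
Let $h\in G_{(XB)}$, and choose $y\in e$ outside $\bar a$. Since $B$ pins $\bar a$, there is $h'\in G_{(XBy)}$ with $\tp(\bar a,h'\bar a)=\tp(\bar a,h\bar a)$. As the language is binary, $h'\bar a\equiv_{X\bar a}h\bar a$. So $h=k_1h'k_2$ for some $k_1,k_2\in G_{(X\bar a)}$. All three factors fix $e$, which proves (\ref{pin}).

Now suppose $\tp(z/X)$ has a non-trivial proper $X$-definable equivalence relation. The class $e$ of $z$ is infinite, since it is $Xz$-definable and not contained in $Xz$. Take $z'\equiv_X z$ outside $e$. Let $\bar o$ list $X,z,z'$ in this order, and put $p=\tp(\bar o)$. For $h\in G$, say that a finite set $A$ \emph{decides} $h\bar o$ if $G_{(h(X)A)}$ fixes $h(e)$. This depends only on the type of $h\bar o$ over $A$.

Let $k$ bound the number of twin moves needed within an $\approx$-class of $p$, and put $n=2k\ell^2$. Choose pairwise disjoint finite sets $A_0,\ldots,A_n$, disjoint from $\bar o$, such that $A_0$ consists of one point of $e$ and $A_{j+1}$ pins an enumeration of $A_j$. Let $A$ be their union.

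Let $A^+$ be the union of the sets $\gamma A$, where $\gamma$ runs over coset representatives of $N_p$ in $G$. Apply Lemma \ref{constant} to the type of $A^+$ and the set $\bar o$. We obtain $\sigma\in G$ such that $\sigma A^+$ is disjoint from $\bar o$ and $z\equiv_{\sigma A^+}z'$. Choose $\gamma$ with $\sigma\gamma\in N_p$, and put $\bar o'=(\sigma\gamma)^{-1}\bar o$. Then $\bar o'\approx\bar o$, and $\bar o'$ is disjoint from $A$. Its last two coordinates have the same type over $A$ and its other coordinates. Hence $A_n$ does not decide $\bar o'$.

Join $\bar o$ to $\bar o'$ by at most $k$ twin moves, and move these off $A$ over $\bar o\bar o'$. By Corollary \ref{moves}(ii) there are $\bar o=\bar o_0,\ldots,\bar o_n=\bar o'$, disjoint from $A$, with $\bar o_{j-1}\equiv_{A_j}\bar o_j$. The set $A_0$ decides $\bar o_0$. If $A_{j-1}$ decides $\bar o_{j-1}$, then $A_j$ decides $\bar o_{j-1}$ by (\ref{pin}), and so it decides $\bar o_j$. Thus $A_n$ decides $\bar o'$, a contradiction.
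\end{proof}

\begin{coro}\label{walk}
Let $X\subseteq Y$ be finite, and let $x\equiv_X x'$ be points outside $Y$. Let $n\geq2\ell^3$, and let $Z_1,\ldots,Z_n\subseteq Y$ satisfy $Z_j\cap Z_{j+1}\subseteq X$. Then there are points $x=x_0,\ldots,x_n=x'$ outside $Y$ with $x_{j-1}\equiv_{XZ_j}x_j$ for all $j$.
\end{coro}

\begin{proof}
By Proposition \ref{primitive} there is a $\rho$-path from $x$ to $x'$ inside $\tp(x/X)$. On a shortest one, the points other than $x$ have different types over $Xx$, and hence different colours to $x$. So its length is at most $\ell$. Move it off $Y$ over $Xxx'$ and apply Corollary \ref{moves}(ii).
\end{proof}

\section{Products of Conjugates}

We now prove Theorem \ref{main}. The only property of a non-trivial automorphism that we need is the following. Note that $\ell\geq2$, since $G\neq\Sym(\M)$.

\begin{lem}\label{support}
A non-trivial $g\in G$ moves infinitely many realisations of every non-algebraic $1$-type over a finite set.
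\end{lem}

\begin{proof}
We first show that for any $\rho$-sequence $x_1,\ldots,x_4$, some point $y$ satisfies
\begin{equation}\label{alternate}
\rel(y,x_1)\neq\rel(y,x_2)\quad\text{and}\quad\rel(y,x_3)\neq\rel(y,x_4).
\end{equation}
Fix $x$, take two points with different colours to $x$, and join them by a $\rho$-path avoiding $x$. This gives $z,z'$ with $\rel(z,z')=\rho$ and $\rel(x,z)\neq\rel(x,z')$. By homogeneity we may assume that the $x_i$ lie in $\tp(x/zz')$. Proposition \ref{dismantle} leads from $c_{z'}$ to $c_z$ on $\{x_1,\ldots,x_4\}$ through adjacent constant colourings. Two consecutive ones differ, and mixing them gives (\ref{alternate}).

Fix a finite set $X$. Say that non-algebraic $1$-types $q,q'$ over $X$, possibly equal, are \emph{linked} if at least two colours occur from realisations of $q$ to realisations of $q'$. Suppose the colour $\rho$ occurs from $q$ to $q'$. Taking twins, we get a $\rho$-sequence with $x_1,x_2$ in $q$ and $x_3,x_4$ in $q'$. Choose $y$ as in (\ref{alternate}) and move it off $X$ over the sequence. Then $\tp(y/X)$ is linked to both $q$ and $q'$. Any two points outside $X$ are joined by a $\rho$-path outside $X$, so the graph of linked types is connected.

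Suppose $g$ fixes almost all realisations of $q$, and $q'$ is linked to $q$. Write $y\sim y'$ if $\rel(x,y)=\rel(x,y')$ for almost all $x$ in $q$, or equivalently for all $x$ in $q$ other than $y,y'$. Let $y$ realise $q'$. Then $y\sim g(y)$. If $g(y)\neq y$, the infinitely many conjugates of $y$ over $Xg(y)$ are all equivalent to $y$. By Proposition \ref{primitive}, all realisations of $q'$ are then equivalent, so $q$ and $q'$ are not linked. Hence $g$ fixes every realisation of $q'$.

By connectedness, $g$ fixes every point outside $X$. Now apply the previous paragraph to the unique $1$-type over $\emptyset$, which is linked to itself. We get $g=1$.
\end{proof}

\begin{lem}\label{separate}
Let $g\in G$ be non-trivial and let $E\subseteq B$ be finite. There is $k\in G_{(E)}$ such that, whenever $a$ and $g^k(a)$ both lie in $B$, they both lie in $E$.
\end{lem}

\begin{proof}
Build a copy $B'$ of $B$ over $E$ one point at a time. By Lemma \ref{support}, each new point $b$ can be chosen so that $g(b)\neq b$ and neither $g(b)$ nor $g^{-1}(b)$ lies in $E$ or among the points already chosen. Take $k\in G_{(E)}$ with $k(B')=B$.
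\end{proof}

\begin{dfn}
A \emph{chain} for $g_1,\ldots,g_n\in G$ is a sequence of finite sets $X_0,\ldots,X_n$ with $g_j(X_{j-1})=X_j$. It is \emph{convex} if $X_i\cap X_m\subseteq X_j$ whenever $i\leq j\leq m$.
\end{dfn}

Convexity takes the place of the independence conditions in \cite{TZ,Li19}. Note that conjugating $g_j$ by an element of $G_{(X_{j-1}X_j)}$ does not change its restriction to $X_{j-1}$.

\begin{lem}\label{chain}
Let $g_1,\ldots,g_n\in G$ and let $F$ be finite. There are $k_j\in G_{(F)}$ and a convex chain for $g_1^{k_1},\ldots,g_n^{k_n}$ all of whose sets contain $F$.
\end{lem}

\begin{proof}
Start with the chain of empty sets. We enlarge it in stages, keeping the property that for each $a\notin F$ the set $\{j:a\in X_j\}$ is an interval.

Suppose $a_i\in F\setminus X_i$. For $j=i+1,\ldots,n$ in turn, put $E=FX_{j-1}X_ja_{j-1}$. If $g_j(a_{j-1})\notin E$, conjugate $g_j$ by an element of $G_{(E)}$ so that $g_j(a_{j-1})$ is a point not used before. In either case put $a_j=g_j(a_{j-1})$. Since $a_j\notin X_j$, this point is new, or lies in $F$, or lies in $X_{j-1}a_{j-1}$. Define $a_{i-1},\ldots,a_0$ in the same way using the inverses. Adding $a_j$ to $X_j$ for every $j$ then preserves the interval property. After finitely many stages every $X_j$ contains $F$, and the chain is convex.
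\end{proof}

\begin{lem}\label{onepoint}
Let $n=4\ell^3$ and let $X_0,\ldots,X_n$ be a convex chain for non-trivial $g_1,\ldots,g_n$. Let $x,x'$ be distinct points outside $Y=X_0\cup\cdots\cup X_n$ with $x'\equiv_{X_n}g_n\cdots g_1(x)$. Then there are $k_j\in G_{(X_{j-1}X_j)}$ and distinct points $x=x_0,\ldots,x_n=x'$ with $g_j^{k_j}(x_{j-1})=x_j$. The points $x_1,\ldots,x_{n-1}$ can be chosen outside any given finite set.
\end{lem}

\begin{proof}
Step 1. Put $B_0=Y$. For $j=1,\ldots,n$, replace $g_j$ by the conjugate given by Lemma \ref{separate} for $X_{j-1}X_j\subseteq B_{j-1}$, and put $B_j=Y\cup g_j(B_{j-1})$. Let $w_j=g_j\cdots g_1$, with $w_0=1$, and let $Z_j=w_j^{-1}(Y)\supseteq X_0$. We claim that $Z_{j-1}\cap Z_{j+1}=X_0$.

Suppose $\xi\in Z_{j-1}\cap Z_{j+1}$ and $\xi\notin X_0$. Put $a=w_j(\xi)$, so that $a\notin X_j$. Both $a$ and $g_{j+1}(a)$ lie in $B_j$. Hence $a\in X_jX_{j+1}$, and so $a\in X_{j+1}$. Now both $g_j^{-1}(a)$ and $a$ lie in $Y\subseteq B_{j-1}$. Hence $a\in X_{j-1}X_j$, and so $a\in X_{j-1}$. This contradicts convexity.

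Step 2. We find a sequence from $x$ that ends in the right type over $Y$. Choose $\xi_1\equiv_Y x$ and $\xi_n\equiv_{Z_n}w_n^{-1}(x')$ outside $Z=Z_0\cup\cdots\cup Z_n$. These points have the same type over $X_0$. Apply Corollary \ref{walk} to $X_0\subseteq Z$ and the $2\ell^3$ sets $Z_1,Z_3,\ldots,Z_{n-1}$, and list each intermediate point twice. We obtain $\xi_1,\ldots,\xi_n\notin Z$ with $\xi_j\equiv_{Z_j}\xi_{j+1}$ for $1\leq j<n$.

The point $w_{j-1}(\xi_j)$ lies outside $Yg_j^{-1}(Y)$. By Lemma \ref{support}, its type over this set has a realisation $b_j$ moved by $g_j$. Then $b_1\equiv_Y x$, $g_n(b_n)\equiv_Y x'$, and
\[g_j(b_j)\equiv_Y w_j(\xi_j)\equiv_Y w_j(\xi_{j+1})\equiv_Y b_{j+1}\qquad(1\leq j<n).\]
So we can choose successively distinct points $x=a_0,a_1,\ldots,a_n$ outside $Y$ with $(a_{j-1},a_j)\equiv_Y(b_j,g_j(b_j))$. We have $a_n\equiv_Y x'$.

Step 3. We correct the colour between the two ends. Choose $u_0\equiv_{Yx}x'$ outside $\{a_0,\ldots,a_{n-1}\}$. Apply Corollary \ref{walk} to $Y\subseteq Ya_0\ldots a_{n-1}$ and the sets $\{a_1\},\ldots,\{a_{n-1}\}$. We obtain points $u_0,\ldots,u_{n-1}=a_n$ outside $Ya_0\ldots a_{n-1}$ with $u_{j-1}\equiv_{Ya_j}u_j$.

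Put $x_0=x$. Suppose $1\leq j<n$ and $(x_{j-1},x')\equiv_Y(a_{j-1},u_{j-1})$, as is the case for $j=1$. Choose $x_j$ with
\[(x_{j-1},x_j,x')\equiv_Y(a_{j-1},a_j,u_{j-1}).\]
It can be moved off any finite set over $Yx_{j-1}x'$, and it satisfies $(x_j,x')\equiv_Y(a_j,u_j)$. Finally put $x_n=x'$. Then $(x_{j-1},x_j)\equiv_Y(b_j,g_j(b_j))$ for all $j\leq n$. Conjugate $g_j$ by an element of $G_{(Y)}$ that takes the second pair to the first.
\end{proof}

\begin{prop}\label{dense}
Let $K=4\ell^3+2$ and let $X_0,\ldots,X_K$ be a convex chain for non-trivial $g_1,\ldots,g_K$. Suppose $w\in G$ agrees with $g_K\cdots g_1$ on $X_0$. Then for any tuple $\bar x$ there are $k_j\in G_{(X_{j-1}X_j)}$ with
\[g_K^{k_K}\cdots g_1^{k_1}(\bar x)=w(\bar x).\]
\end{prop}

\begin{proof}
We may assume that $\bar x$ consists of distinct points outside $X_0$. Let $Y=X_0\cup\cdots\cup X_K$. Apply Lemma \ref{separate} to $g_1$ and $X_0X_1\subseteq Y\bar x$ to get $k_1$, and put $\bar u=g_1^{k_1}(\bar x)$. Each coordinate of $\bar u$ lies outside $Y$ or in $X_0\setminus X_1$. By convexity, $\bar u$ is disjoint from $X_1,\ldots,X_K$.

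Next apply Lemma \ref{separate} to $g_K^{-1}$ and $X_{K-1}X_K\subseteq Y\bar u\,w(\bar x)$ to get $k_K$, and put $\bar v=(g_K^{k_K})^{-1}w(\bar x)$. Each coordinate of $\bar v$ lies outside $Y\bar u$ or in $X_K\setminus X_{K-1}$. So $\bar v$ is disjoint from $\bar u$ and from $X_1,\ldots,X_{K-1}$.

The automorphism $(g_K^{k_K})^{-1}w(g_1^{k_1})^{-1}$ agrees with $g_{K-1}\cdots g_2$ on $X_1$ and takes $\bar u$ to $\bar v$. Hence Lemma \ref{onepoint} applies to the chain $X_1,\ldots,X_{K-1}$ and the first coordinates of $\bar u$ and $\bar v$. Choose the intermediate points outside $\bar u\bar v$ and the sets of the chain. Replace $g_2,\ldots,g_{K-1}$ by the resulting conjugates, and add the points of the resulting sequence to the respective sets $X_1,\ldots,X_{K-1}$. This shorter chain is still convex, so we can treat the remaining coordinates in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
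Give $G$ the Polish topology of pointwise convergence. Let $K=4\ell^3+2$, and let $C$ be the image of the continuous map
\[\phi:G^K\to G,\qquad\phi(h_1,\ldots,h_K)=g^{h_K}\cdots g^{h_1}.\]
By Proposition \ref{dense} for the chain of empty sets, $C$ is dense in $G$.

Let $U\subseteq G^K$ be open and non-empty. It contains $G_{(F)}h_1\times\cdots\times G_{(F)}h_K$ for some finite $F$ and some $h_j$. By Lemma \ref{chain}, we may assume that $g^{h_1},\ldots,g^{h_K}$ have a convex chain whose sets contain $F$. By Proposition \ref{dense}, the closure of $\phi(U)$ contains the open set of all automorphisms that agree with $\phi(h_1,\ldots,h_K)$ on $X_0$.

So the preimage under $\phi$ of a closed nowhere dense set is nowhere dense, and $C$ is not meagre. Being analytic, $C$ has the Baire property \cite[Theorem 21.6]{Kechris}. It is therefore comeagre in some non-empty open set $O$. If $w\in OO$, then $C$ and $wC^{-1}$ are both comeagre in the non-empty open set $O\cap wO^{-1}$, so $w\in CC$. Since $C$ is dense and $OO$ is open, $G=C\cdot OO=CCC$. Hence every element of $G$ is a product of $3K=12\ell^3+6$ conjugates of $g$.
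\end{proof}

\section{Edge-Labelled Graphs and Cherlin's Examples}

We first deduce the conjecture from \cite{EHKLZ}.

\begin{coro}\label{conjecture}
Let $\M$ be a countably infinite homogeneous complete edge-labelled graph in which exactly $\ell$ labels occur, where $2\leq\ell<\infty$. If $\M$ is primitive and has trivial algebraic closure, then $\Aut(\M)$ is simple. Every element is a product of $12\ell^3+6$ conjugates of any given non-trivial element.
\end{coro}

\begin{proof}
If $a\equiv_X b$, then $(a,b)\equiv_X(b,a)$, because the labels are symmetric. So Definition \ref{orderfree} holds with cycles of length two, and Theorem \ref{main} applies.
\end{proof}

There is no restriction on the number or the size of the forbidden configurations of $\M$.

\begin{ex}
For $n\geq3$, consider the finite spaces whose non-zero distances lie in $\{1,\ldots,n\}^k$ and satisfy the triangle inequality in each coordinate. They form a strong amalgamation class. It is noted in \cite{EHKLZ} that for $k\geq2$ the shortest path independence relation on its Fra\"{\i}ss\'e limit is not $1$-supported, so it does not meet the hypotheses of Theorem \ref{known}. The limit is primitive. Indeed, an invariant equivalence relation that contains a distance contains its double, truncated at $n$, and hence contains $(n,\ldots,n)$; and any two points are at that distance from a third. So the automorphism group is simple.
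\end{ex}

The next example shows how to check the hypotheses for asymmetric structures. It recovers the simplicity result of \cite{Li19} for \#8, \#9 and \#10 in the appendix of \cite{Cherlin}.

\begin{ex}
Let $\M$ be the Fra\"{\i}ss\'e limit of a class of complete edge-coloured directed graphs, with finitely many colours, given by forbidden triangles. Suppose there is a set $L'$ of colours, closed under reversal, such that every amalgamation problem has a strong solution whose new edges have colours in $L'$, and no forbidden triangle has two sides in $L'$. In Cherlin's three examples, $L'=\{R^+,R^-\}$.

Let $a\equiv_X b$ be distinct. Amalgamate two copies of $Xab$ to get a structure $Xabb'$ with $(b,b')\equiv_X(a,b)$ and $\rel(a,b')=\mu\in L'$. Now take points $y_i$, for $i\in\mathbb Z/5\mathbb Z$, each attached to $X$ as $a$ is, and put
\[\rel(y_i,y_{i+1})=\rel(a,b),\qquad\rel(y_i,y_{i+2})=\mu.\]
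Every triangle either occurs in $Xabb'$ or has two sides in $L'$. So this structure embeds in $\M$ over $X$, and $\M$ is order-free. Taking $X=\emptyset$, we also see that a non-trivial invariant equivalence relation contains some $\mu\in L'$. Any two points have a common $\mu$-neighbour, so $\M$ is primitive. By Theorem \ref{main}, $\Aut(\M)$ is simple unless $\M$ is a pure set.
\end{ex}

\section{Further Work}

Order-freeness cannot be omitted from Theorem \ref{main}. The order $(\mathbb Q,<)$ satisfies all the other hypotheses, and its automorphisms of bounded support form a proper non-trivial normal subgroup. Our proof says nothing about structures with definable orders, such as the ordered structures of \cite{CKT}, or Cherlin's examples \#11 and \#12, in which the $R$-successors of a point are linearly ordered. It is natural to ask whether $\Aut(\mathbb Q,<)$ is the only further non-simple group that appears when order-freeness is dropped. We have also not tried to optimise the number of conjugates.

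\end{document}
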